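\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\OEI}{\mathsf{OEI}}
\newcommand{\SOEI}{\mathsf{SOEI}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\dsphere}{\mathbb{S}^{d-1}}
\newcommand{\gauss}{\mathcal{N}(0,\frac{1}{d}I_d)}
\newcommand{\RGGsphere}{\mathsf{RGG}(n,\dsphere,p)}
\newcommand{\RGGgauss}{\mathsf{RGG}(n,\gauss,p)}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

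\title{A Short Proof of The Fourier Bound for\\ High-Dimensional Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random geometric graph $\RGGsphere$, every vertex receives an independent uniform unit vector, and two vertices are adjacent when their inner product reaches the threshold that gives edge density $p$. Bangachev and Bresler proved that, in this model and in its Gaussian version, the Fourier coefficient of a small connected graph $H$ decays exponentially in the ordered edge independence number of $H$.

We give a short elementary proof. We write the geometric graph as an \ER{} graph plus a correction and multiply out. Terms with few corrections are exactly zero, and the others are small because corrections are rare. No conditioning or noise operator is needed.

The argument also: 1) Treats the two models at once; 2) Saves a factor of $|V(H)|$ in the base of the exponential; 3) Recovers the sharper bound known at density $1/2$.
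\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

High-dimensional random geometric graphs model networks whose edges record similarity between hidden feature vectors. Much of their theory measures how far they are from graphs with independent edges. This includes work on: 1) \emph{Testing} against \ER{} \cite{DGLU11,BDER16,BBN20,LMSY22,DMSWX26,HMS26}; 2) \emph{Coupling} with \ER{} \cite{LMSY22,BB25}; 3) The \emph{spectrum} of the adjacency matrix \cite{BB24,CZ25}. We consider the two standard models.

\begin{definition}[Spherical and Gaussian Models]
Assign to the vertices $1,\ldots,n$ independent vectors, all uniform on $\dsphere$ or all distributed as $\gauss$. Set $G_{ji}=1$ if the vectors of $i$ and $j$ have inner product at least $\tau$, and $G_{ji}=0$ otherwise. In each model, $\tau$ is fixed by the requirement $\E[G_{ji}]=p$. The resulting laws of $G$ are $\RGGsphere$ and $\RGGgauss$.
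\end{definition}

Up to the factor $(p(1-p))^{-|E(H)|/2}$, the $p$-biased Fourier coefficient indexed by a graph $H$ is the expectation of the signed weight
\[
\SW_H(G):=\prod_{e\in E(H)}(G_e-p).
\]
The main theorem of Bangachev and Bresler \cite{BB24} bounds this expectation, even when $H$ grows polynomially with $d$. They used it to determine when low-degree polynomials can tell either model from \ER{}. It has since been applied to the detection of geometry planted in part of a graph \cite{BLY26}. Our goal is a simpler proof of that theorem.

\subsection{Organization of Paper}
Section~\ref{sec:earlier} reviews earlier methods and Section~\ref{sec:ideas} explains what we change. The results are stated in Section~\ref{sec:results}. The main theorem is proved in Section~\ref{sec:main} and its refinement at density $1/2$ in Section~\ref{sec:half}. These proofs use only three textbook facts about Gaussians, stated in Section~\ref{sec:prelim}. Appendix~\ref{app:size} shows that some restriction on the size of $H$ is necessary.

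\subsection{Earlier Approaches to Bounding Fourier Coefficients}
\label{sec:earlier}

\paragraph{Approach 1: Conditioning on Fragile Edges.}
The proof in \cite[Sections 2.1 and 3.4]{BB24} writes the latent vectors in their Gram--Schmidt basis, a device also used in \cite{BBN20}. Each edge is then typically decided by a Gaussian coordinate of its own, unless that coordinate is close to $\tau$. In the latter case the edge is called \emph{fragile}. The proof conditions on a typical event and on the set of fragile edges. It then splits $E(H)$ into fragile edges, edges on which these may depend, and edges that a noise operator can resample. Each class has its own estimate. The resampled edges are slightly biased, so they do not cancel, and an energy-entropy trade-off is used to combine the estimates. The argument also needs two-sided bounds on the Gaussian mass of short intervals and a comparison of each threshold with a Gaussian quantile.

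\paragraph{Approach 2: Power Series.}
G\"obel, Pappik and Schiller \cite{GPS26} expand a characteristic function in the Gaussian model. They improve on \cite{BB24} in the dense bipartite case, and their method extends to other settings for sufficiently small $H$. Cao and Zhu \cite{CZ25} apply a cluster expansion to the density of the spherical Gram matrix, for $H$ of fixed size. To our knowledge, neither work gives the theorem of \cite{BB24} over its whole range.

\paragraph{Approach 3: Sandwiching.}
In high dimension, the spherical graph can be placed between two \ER{} graphs of densities $(1\pm o(1))p$ \cite{LMSY22,BB25}. A sandwich alone does not give exponential decay of Fourier coefficients (see Section~\ref{sec:discussion}). It does once the coupling is local, and this is the route we take.

\subsection{Main Ideas}
\label{sec:ideas}
From \cite{BB24} we keep the Gram--Schmidt coordinates, the observation that one coordinate nearly decides each edge, and the notion of covering in which the theorem is stated. We replace the rest of Approach 1 as follows.

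\paragraph{1. Construction: An Exactly Centered Reference Graph.}
We cut the coordinate of each edge at its own upper $p$-quantile, and not at $\tau$. This gives independent bits $B_e$ of mean exactly $p$. The correction $D_e=G_e-B_e$ is local: it depends only on the coordinates of the two endpoints of $e$.

\paragraph{2. Key Idea: Cancel Before Estimating.}
As in the first step of a cluster expansion, we multiply out $\prod_e((B_e-p)+D_e)$. Nothing has been conditioned on, so a single factor $B_e-p$ that is independent of the others makes its term exactly zero. Only terms whose corrections cover $H$ can remain.

\paragraph{3. Analysis: One Pointwise Bound.}
Outside a negligible event, $D_e\ne0$ forces the coordinate of $e$ into a fixed short interval. Since the cancellation has already taken place, we can take absolute values and replace $|D_e|$ by the indicator of that interval. All factors are then independent.

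\subsection{Results}
\label{sec:results}
Throughout, $0<p\le1/2$, and $H\subseteq K_n$ is a connected graph with $k$ vertices and $m\ge1$ edges. Logarithms are natural, and
\begin{equation}
\label{eq:eta}
L:=\log(d/p),\qquad \eta:=\frac{10^4\,m\,L^{3/2}}{\sqrt d}.
\end{equation}
An ordering $\pi$ identifies $V(H)$ with $\{1,\ldots,k\}$. We write edges as $(ji)$ with $j>i$.

\subsubsection{Main Result: The Bound at All Densities}

\begin{definition}[Ordered Edge Independence Number \cite{BB24}]
\label{def:oei}
A set $F\subseteq E(H)$ \emph{covers} $H$ under $\pi$ if the larger endpoint of every edge of $H$ lies on some edge of $F$. The least size of such a set is $\OEI_\pi(H)$, and $\OEI(H):=\max_\pi\OEI_\pi(H)$.
\end{definition}

A connected graph can be ordered so that all vertices but the first have a smaller neighbour. A cover must touch these $k-1$ vertices. Hence $\OEI(H)\ge(k-1)/2$, as observed in \cite{BB24}.

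\begin{theorem}
\label{thm:main}
Let $G\sim\RGGsphere$ or $G\sim\RGGgauss$. If $\eta\le1$, then
\[
\big|\E[\SW_H(G)]\big|\le(4p)^{m}\,\eta^{\OEI(H)}.
\]
\end{theorem}

The setting of \cite{BB24} is that, for some constants $\epsilon,\gamma>0$,
\begin{equation}
\label{eq:A}
\tag{A}
n^{-1+\epsilon}\le p\le1/2\qquad\text{and}\qquad d\ge n^\gamma.
\end{equation}
Then $L\le(1+1/\gamma)\log d$. So Theorem~\ref{thm:main} gives their theorem, with the factor $k$ below to spare.

\begin{corollary}[{\cite[Theorem 1.1]{BB24}}]
\label{cor:bb}
Assume \eqref{eq:A} and let $C=10^4(1+1/\gamma)^{3/2}$. In both models, if $Ckm(\log d)^{3/2}\le\sqrt d$, then
\begin{equation}
\label{eq:bb}
\big|\E[\SW_H(G)]\big|\le(8p)^{m}\Big(\frac{Ckm(\log d)^{3/2}}{\sqrt d}\Big)^{\OEI(H)}.
\end{equation}
\end{corollary}

\begin{remark}[The Size Condition]
\label{rmk:size}
In \cite{BB24}, the condition $Ckm(\log d)^{3/2}\le\sqrt d$ is imposed in the first sentence of the proof and is not repeated in the statement. It is part of the statement as quoted in \cite[Lemma A.7]{BLY26}. With no condition on the size of $H$, inequality \eqref{eq:bb} is false; see Appendix~\ref{app:size}.
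\end{remark}

\subsubsection{Refinement: The Bound at Density One Half}
At $p=1/2$, a symmetry makes more terms of the same expansion vanish.

\begin{definition}[Strong Version \cite{BB24}]
\label{def:soei}
Let $F\subseteq E(H)$ and $(uv)\in E(H)\setminus F$. Let $K_{uv}$ consist of $u$ and all vertices reachable from $u$ along edges of $F$ whose endpoints are both at least $v$. We say that $F$ \emph{strongly covers} $H$ under $\pi$ if, for every such $(uv)$, the vertex $v$ has an $H$-neighbour in $K_{uv}\setminus\{u\}$. The least size of such a set is $\SOEI_\pi(H)$, and $\SOEI(H):=\max_\pi\SOEI_\pi(H)$.
\end{definition}

If $K_{uv}\neq\{u\}$, then $u$ lies on an edge of $F$. So every strong cover is a cover, and $\SOEI(H)\ge\OEI(H)$. The next bound recovers \cite[Proposition 1.3]{BB24}.

\begin{proposition}
\label{prop:half}
If $p=1/2$, then in both models $\big|\E[\SW_H(G)]\big|\le2^{-m}(12k\eta)^{\SOEI(H)}$.
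\end{proposition}

\section{Proving the Bounds}
\label{sec:proofs}

\subsection{The Main Argument in Theorem~\ref{thm:main}}
\label{sec:main}
Fix an ordering $\pi$. The hypothesis $\eta\le1$ implies $L\ge1$ and $k\le m+1\le d$. Let $Q(x):=\prob[\mathcal N(0,1)\ge x]$.

\paragraph{Step 1: The Reference Graph.}
Write the Gaussian vectors of the vertices of $H$ in their Gram--Schmidt basis:
\[
Z_j=(Z_{j1},\ldots,Z_{jj},0,\ldots,0),\qquad 1\le j\le k.
\]
By Fact~\ref{fact:bartlett}, all entries are independent and $\sqrt d\,Z_{ji}\sim\mathcal N(0,1)$ for $i<j$. Let $X_{ji}:=\langle Z_i,Z_j\rangle$ in the Gaussian model and $X_{ji}:=\langle Z_i,Z_j\rangle/(\|Z_i\|\|Z_j\|)$ in the spherical model. In both cases $G_e=\ind[X_e\ge\tau]$. For $e=(ji)\in E(H)$, define
\[
U_e:=Q(\sqrt d\,Z_{ji}),\qquad B_e:=\ind[U_e\le p],\qquad D_e:=G_e-B_e.
\]
The $U_e$ are independent and uniform on $[0,1]$. The bit $B_{ji}$ is a function of the entry $Z_{ji}$, and $D_{ji}$ is a function of the vectors $Z_i$ and $Z_j$.

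\paragraph{Step 2: Only Covers Contribute.}
Multiplying out $\prod_e((B_e-p)+D_e)$ gives
\begin{equation}
\label{eq:expand}
\E[\SW_H(G)]=\sum_{F\subseteq E(H)}T_F,\qquad
T_F:=\E\Big[\prod_{e\in F}D_e\prod_{e\in E(H)\setminus F}(B_e-p)\Big].
\end{equation}
Suppose that $F$ does not cover $H$. Then there is an edge $(uv)$ such that $u$ lies on no edge of $F$. No $D_e$ with $e\in F$ involves the vector $Z_u$, so the entry $Z_{uv}$ appears only in the factor $B_{uv}-p$. This factor has mean zero and is independent of the rest. Hence $T_F=0$.

\paragraph{Step 3: Corrections Are Rare.}
The following sandwich is the only estimate we need.

\begin{lemma}
\label{lem:sandwich}
Outside an event of probability at most $\beta:=(\eta p/8)^m$, every $e\in E(H)$ satisfies
\[
\ind[U_e\le(1-\eta/2)p]\le G_e\le\ind[U_e\le(1+\eta/2)p].
\]
\end{lemma}

\begin{proof}
Write $Z_j=\mathbf e_j+w_j$, where $\mathbf e_j$ is the $j$-th basis vector, and let $r:=4\sqrt{mL/d}\le1/4$. Since $|Z_{jj}-1|\le|Z_{jj}^2-1|$ and $dZ_{jj}^2\sim\chi^2(d-j+1)$,
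\[
\E\|w_j\|^2\le\frac{j-1}{d}+\frac{2(d-j+1)+(j-1)^2}{d^2}\le\frac{2k}{d}\le(r/2)^2.
\]
By Fact~\ref{fact:bartlett}, $\|w_j\|$ is a $1$-Lipschitz function of a $\gauss$ vector. So by Fact~\ref{fact:conc}, the event $\mathcal E:=\{\max_j\|w_j\|\le r\}$ fails with probability at most $k\exp(-2mL)\le(p/d)^m\le\beta$.

For $i<j$ we have the identity
\[
\langle Z_i,Z_j\rangle=Z_{ji}+\langle w_i,w_j\rangle.
\]
On $\mathcal E$, the two terms are at most $r$ and $r^2$ in absolute value, and $\|Z_i\|,\|Z_j\|\in[1-r,1+r]$. Dividing by these norms changes the inner product by at most $(r+r^2)((1-r)^{-2}-1)\le5r^2$. Thus $|X_{ji}-Z_{ji}|\le6r^2$ in both models. Put $t:=\sqrt d\,\tau$ and $\Delta:=6r^2\sqrt d\le\eta/(100\sqrt L)$. Then, on $\mathcal E$,
\begin{equation}
\label{eq:ab}
\ind[U_e\le a]\le G_e\le\ind[U_e\le b],\qquad\text{where } a:=Q(t+\Delta),\quad b:=Q(t-\Delta).
\end{equation}

It remains to locate $a$ and $b$. Taking expectations in \eqref{eq:ab}, with $\E[G_e]=p$ and $\prob[\mathcal E^c]\le\eta p/8$, gives $a\le(1+\eta/8)p$ and $b\ge(1-\eta/8)p$. In particular $b\ge\exp(-L)$, so $t-\Delta\le\sqrt{2L}$ by the first part of Fact~\ref{fact:tail}. By its second part,
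\[
\log(b/a)\le2\Delta\,(1+\sqrt{2L}+2\Delta)\le6\Delta\sqrt L\le\eta/8.
\]
Therefore $b\le\exp(\eta/4)\,p\le(1+\eta/2)p$ and $a\ge(1-\eta/8)^2p\ge(1-\eta/2)p$.
\end{proof}

\paragraph{Step 4: Summing the Terms.}
Outside the exceptional event of Lemma~\ref{lem:sandwich}, $|D_e|\le\ind[|U_e-p|\le\eta p/2]$ for all $e$. On that event, the product defining $T_F$ is at most $1$ in absolute value. As the $U_e$ are independent,
\begin{equation}
\label{eq:term}
\begin{split}
|T_F|&\le\E\Big[\prod_{e\in F}\ind\big[|U_e-p|\le\eta p/2\big]\prod_{e\in E(H)\setminus F}|B_e-p|\Big]+\beta\\
&=(\eta p)^{|F|}\big(2p(1-p)\big)^{m-|F|}+\beta.
\end{split}
\end{equation}
Choose $\pi$ to attain $s:=\OEI(H)$. By Step 2, only sets with $|F|\ge s$ contribute to \eqref{eq:expand}. Since $\eta\le1$ and $s\le m$,
\[
\big|\E[\SW_H(G)]\big|\le\eta^s\sum_{F\subseteq E(H)}p^{|F|}(2p)^{m-|F|}+2^m\beta
\le\eta^s\big((3p)^m+p^m\big)\le(4p)^m\eta^s.
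\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{The Half-Density Case in Proposition~\ref{prop:half}}
\label{sec:half}
Since $|\SW_H(G)|=2^{-m}$, we may assume $12k\eta<1$. Choose $\pi$ to attain $s:=\SOEI(H)$. We apply the sign flip of \cite[Section 2.3]{BB24} to the terms of \eqref{eq:expand}.

Suppose that $F$ is not a strong cover. Then for some $(uv)\in E(H)\setminus F$, the only neighbour of $v$ in $K:=K_{uv}$ is $u$. In particular $v\notin K$, since a path in $F$ from $u$ to $v$ would enter $v$ from another neighbour. So all vertices of $K$ are larger than $v$. Change the sign of $Z_{jv}$ for all $j\in K$. This preserves the joint law of the entries and all norms. It negates $B_{uv}-1/2$ almost surely and fixes every other $B_e$.

For $(ji)\in F$, the only summand of $\langle Z_i,Z_j\rangle$ that could change is $Z_{iv}Z_{jv}$. If $i<v$, it is zero. If $i\ge v$, then both or neither of $i,j$ lie in $K$, so it is unchanged. Hence every $D_e$ with $e\in F$ is fixed, and $T_F=-T_F=0$.

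For the remaining sets, \eqref{eq:term} gives $|T_F|\le2^{1-m}\eta^{|F|}$. If $\ell\ge s$, then $\ell\ge(k-1)/2\ge m/k$, so $\binom m\ell\le(3m/\ell)^\ell\le(3k)^\ell$. Thus
\[
\big|\E[\SW_H(G)]\big|\le2^{1-m}\sum_{\ell\ge s}(3k\eta)^\ell\le2^{2-m}(3k\eta)^s\le2^{-m}(12k\eta)^s,
\]
which proves Proposition~\ref{prop:half}.\qed

\section{Preliminaries}
\label{sec:prelim}
These are the standard facts used above. All norms are Euclidean.

\begin{fact}[Bartlett Decomposition \cite{Bar33}]
\label{fact:bartlett}
Take $k\le d$ independent $\gauss$ vectors, and let $Z_1,\ldots,Z_k$ be their coordinate vectors in their Gram--Schmidt basis. Then the $Z_j$ are independent, and $Z_j$ has the law of
\[
\big(y_1,\ldots,y_{j-1},\|(y_j,\ldots,y_d)\|,0,\ldots,0\big),\qquad y\sim\mathcal N(0,\tfrac1dI_d).
\]
\end{fact}

\begin{proof}
Given the first $j-1$ vectors, extend their Gram--Schmidt basis to an orthonormal basis of $\mathbb R^d$. By rotation invariance, the coordinates $y$ of the $j$-th vector in this basis have law $\gauss$, whatever the earlier vectors are. The next Gram--Schmidt step replaces $(y_j,\ldots,y_d)$ by its length.
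\end{proof}

\begin{fact}[{Gaussian Concentration \cite[Theorem 5.6]{BLM13}}]
\label{fact:conc}
If $f:\mathbb R^d\to\mathbb R$ is $1$-Lipschitz and $y\sim\gauss$, then $\prob[f(y)\ge\E f(y)+x]\le\exp(-dx^2/2)$ for all $x\ge0$.
\end{fact}

\begin{fact}[Gaussian Tails]
\label{fact:tail}
For $x\ge0$, $Q(x)\le\exp(-x^2/2)$. For all real $x$, $-(\log Q)'(x)\le1+\max(x,0)$.
\end{fact}

\begin{proof}
The first claim is the Chernoff bound. For the second, let $\phi=-Q'$. If $x<0$, then $\phi(x)\le1/2\le Q(x)$. On $[0,\infty)$, the function $Q(x)-\phi(x)/(1+x)$ has derivative $-x\phi(x)/(1+x)^2\le0$ and tends to zero, so it is nonnegative.
\end{proof}

\section{Discussion}
\label{sec:discussion}
Steps 2 and 4 use no geometry. They apply whenever a random graph is built from independent variables, each owned by a vertex, in such a way that: 1) Every edge is a function of the variables of its two endpoints; 2) The larger endpoint of each edge $e$ owns a separate uniform variable $U_e$, and these satisfy the sandwich of Lemma~\ref{lem:sandwich}. It would be interesting to find such representations for latent spaces without rotation invariance.

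The first property cannot be dropped. At $p=1/2$, let $G_e=B_e$ on all edges but one, $e_0$. When $|U_{e_0}-1/2|<\eta/4$, choose $G_{e_0}$ to make $\SW_H(G)$ positive, and otherwise let $G_{e_0}=B_{e_0}$. The sandwich always holds, yet $\E[\SW_H(G)]=2^{-m}\eta/2$ however large $H$ is.

We have not improved the exponent $\OEI(H)$. In particular, our argument does not settle whether $\SOEI(H)$ is a valid exponent at all densities, a question raised in \cite{BB24}.

\appendix

\section{Omitted Details from Remark~\ref{rmk:size}}
\label{app:size}
We show that no constant $C$ makes \eqref{eq:bb} true for all connected $H$. This is not used in the proofs above. Fix $C>0$, let $d$ be large, and take the spherical model with $p=d^{-5}$ and $n=d^{10}$. Then \eqref{eq:A} holds with $\epsilon=1/2$ and $\gamma=1/10$. Let $H=K_{2,N}$ with $N=2d^2$.

Some $N$ edges touch every vertex of $H$, so $\OEI(H)\le N$. Also $1\le Ckm(\log d)^{3/2}/\sqrt d\le d^4$. Hence the right side of \eqref{eq:bb} is at most $(64p^2d^4)^N=(64p/d)^N$.

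For the left side, let $V,V_1,V_2$ be independent and uniform on $\dsphere$. Integrating out the $N$ vertices of degree two gives
\[
\E[\SW_H(G)]=\E[\psi(V_1,V_2)^N],\qquad
\psi(x,y):=\prob[\langle x,V\rangle\ge\tau,\ \langle y,V\rangle\ge\tau]-p^2.
\]
Put $h:=p/(4\sqrt d)$. The density of $\langle x,V\rangle$ is at most $\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))\le\sqrt d$. So whenever $\|x-y\|\le h$,
\[
\psi(x,y)\ge\prob[\langle x,V\rangle\ge\tau+h]-p^2\ge3p/4-p^2\ge p/4.
\]
The sphere has an $h$-net with at most $(3/h)^d$ points, so $\prob[\|V_1-V_2\|\le h]\ge(h/3)^d\ge2^{-N}$ for large $d$. As $N$ is even, $\E[\SW_H(G)]\ge(p/8)^N$. This exceeds $(64p/d)^N$ once $d>512$.

\end{document}
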